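\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf A partial inverse problem for the Schr\"odinger operator in a box:\\
a multidimensional Hochstadt--Lieberman theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We study the Dirichlet Schr\"odinger operator in a box of dimension $d \ge 2$ with rationally independent squares of the side lengths. The potential is the sum of a known real-analytic function and an unknown Gevrey function supported in a fixed corner region. We prove that one spectrum, even with finitely many eigenvalues missing, determines the unknown part up to sign among all smooth functions supported in this region. The sign is also determined if the unknown part has nonzero mean, or if the known part belongs to an explicit dense class. The unknown part need not be small, symmetric or generic. The proof reduces the inverse problem to a moment problem indexed by the primitive lattice vectors and establishes the completeness of the corresponding system.

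\vspace{1cm}

{\bf \large 1. Introduction}

\bigskip

Two spectra are needed to recover a Sturm--Liouville potential on an interval \cite{Borg}. Hochstadt and Lieberman \cite{HL78} showed that one spectrum is enough when the potential is given on half of the interval. Their theorem started the theory of {\it partial inverse problems}, in which knowledge of the potential on a part of the domain replaces a part of the spectral data; see \cite{GS00, Hor05} and the survey \cite{Bon23}. The theory now covers graphs \cite{Bon18}, Bessel operators \cite{DLL26, XYBX26}, and small perturbations of higher-order and nonlocal operators \cite{Pol26}. The differential operators in all these works act in one variable.

Much less is known about recovering a potential from one spectrum in a Euclidean domain of dimension $d \ge 2$. The multidimensional Borg--Levinson theorems \cite{NSU88, Nov88, Iso91} use boundary traces of the eigenfunctions in addition to the eigenvalues. For a rectangle, Barcilon \cite{Bar90} and Knobel and McLaughlin \cite{KM94} proposed reconstruction methods for potentials that are small and symmetric about the midlines; see also \cite{SDP00} for powers of the Laplacian. On negatively curved surfaces with simple length spectrum, the spectrum gives enough {\it linear} functionals of the potential to determine it \cite{GK80}, but this approach is not available in flat geometry.

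The closest earlier work is that of Eskin, Ralston and Trubowitz \cite{ERT84} on flat tori, transferred to boxes by Eskin and Ralston \cite{ER07}. They found nonlinear spectral invariants attached to the averages of the potential along rational directions. The uniqueness and rigidity results derived from such invariants concern generic analytic potentials, or potentials built from finitely many one-dimensional ones \cite{ERT84, GK91, Wat12}. They do not treat a potential that is unknown only in a subdomain. To our knowledge, it has remained open whether the Hochstadt--Lieberman theorem has a global analogue for $d \ge 2$.

We prove such an analogue for almost every box (Theorem~\ref{thm:main}). Here is its simplest case. Let $\Omega = (0,a_1)\times(0,a_2)$ with irrational $a_1^2/a_2^2$, and let $q$ be a Gevrey function with nonzero mean and with compact support in $(0,a_1/4)\times(0,a_2/4)$. Then no other smooth potential supported in this small rectangle has the same Dirichlet spectrum in $\Omega$.

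The plan of the proof resembles that of Bondarenko's paper \cite{Bon18} on a star-shaped graph. There the known part of the potential turns a part of the spectrum into moments of an auxiliary function with respect to a perturbed trigonometric system. Completeness of that system follows because a certain entire function has too many zeros for its growth. In our problem the auxiliary function is the convolution square of the unknown part of the potential, and the moments come from an invariant of \cite{ERT84, ER07}. The frequencies are the primitive vectors of $\Z^d$. This set has arbitrarily large holes \cite{HS71}, so the Riesz basis argument of \cite{Bon18} does not carry over. The main new step is a completeness lemma for this system, which combines Jensen's formula with an elementary sieve.

\bigskip

{\bf \large 2. Problem statement}

\bigskip

Let $d \ge 2$ and $\Omega = (0,a_1)\times\dots\times(0,a_d)$. Throughout the paper,
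\begin{equation} \label{irr}
 a_1^2, \dots, a_d^2 \quad \text{are linearly independent over } \mathbb Q.
\end{equation}
Denote by $L(q)$ the boundary value problem
$$
 -\Delta u + q(x) u = \la u \quad \text{in } \Omega, \qquad u = 0 \quad \text{on } \partial\Omega.
$$
We extend $q$ to $\R^d$ so that it is even in each variable and periodic with respect to the lattice $\Gamma = 2a_1\Z \times \dots \times 2a_d\Z$. Let $\mathcal E$ be the class of real functions on $\overline\Omega$ whose extension is $C^\infty$. It contains all real functions from $C_0^\infty(\Omega)$. For $q \in \mathcal E$ put
$$
 c_q(\xi) = \frac{1}{|\Omega|}\int_\Omega q(x) \prod_{j=1}^d \cos\frac{\pi \xi_j x_j}{a_j}\,dx, \qquad \xi \in \R^d,
$$
so that $q(x) = \sum_{m\in\Z^d} c_q(m)\exp\bigl(i\pi\sum_j m_jx_j/a_j\bigr)$. Let $\Pi$ be the set of {\it primitive} vectors, that is, of $\de\in\Z^d$ with $\gcd(\de_1,\dots,\de_d)=1$. We say that two spectra, counted with multiplicities, {\it almost coincide} if they become equal after finitely many eigenvalues are deleted from each.

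The invariants in the next lemma go back to \cite{ERT84, ER07}. We include a proof because we need them for non-analytic potentials and incomplete spectra.

\begin{lem} \label{lem:inv}
Let $q,\tilde q\in\mathcal E$, and let the spectra of $L(q)$ and $L(\tilde q)$ almost coincide. Then $c_q(0) = c_{\tilde q}(0)$, and
\begin{equation} \label{inv}
 \sum_{n=1}^\infty c_q(n\de)^2 = \sum_{n=1}^\infty c_{\tilde q}(n\de)^2
\end{equation}
for every $\de\in\Pi$ that does not lie on a coordinate axis.
\end{lem}

\begin{proof}
Let $H = -\Delta+q$ in $\R^d$, and let $E(t,x,y)$, $t>0$, be the kernel of $H^{-1/2}\sin (tH^{1/2})$. It vanishes for $|x-y|>t$. We use the Hadamard expansion \cite[Sections 17.4, 17.5]{Hor85}: for every $l$ and all sufficiently large $J$,
\begin{equation} \label{had}
 E(t,x,y) - \sum_{j=0}^J u_j(x,y)\,E_j(t^2-|x-y|^2) \in C^l\bigl((0,\infty)\times\R^d\times\R^d\bigr).
\end{equation}
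Here $E_j = 2^{-2j-1}\pi^{(1-d)/2}\chi_+^{j+(1-d)/2}$, where $\chi_+^a(r) = r_+^a/\Gamma(a+1)$ is continued analytically in $a$ as a distribution. The smooth coefficients are given by
$$
 u_0 = 1, \qquad u_j(x,y) = \int_0^1 r^{j-1}\bigl[(\Delta_x - q(x))u_{j-1}\bigr](y+r(x-y),y)\,dr.
$$
In particular,
\begin{equation} \label{u12}
 u_1(x,y) = -\int_0^1 q(y+r(x-y))\,dr, \qquad
 u_2 = \frac{u_1^2}{2} - \int_0^1 r(1-r)(\Delta q)(y+r(x-y))\,dr.
\end{equation}

Let $\T=\R^d/\Gamma$, and let $\sigma$ run over the $2^d$ diagonal matrices with entries $\pm1$. The problem $L(q)$ is the restriction of $-\Delta+q$ on $\T$ to the functions that are odd in each variable. The projection onto these functions is $u \mapsto 2^{-d}\sum_\sigma (\det\sigma)\, u\circ\sigma$. Hence the eigenvalues $\la_n$ of $L(q)$ satisfy
\begin{equation} \label{trace}
 W(t) := \sum_n \frac{\sin t\sqrt{\la_n}}{\sqrt{\la_n}}
 = 2^{-d}\sum_\sigma \det\sigma \int_{\T}\sum_{\ga\in\Gamma}E(t,\sigma x+\ga,x)\,dx
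\end{equation}
as distributions on $t>0$. Deleting finitely many eigenvalues changes $W$ by a smooth function.

Fix $k\in\Z^d$ with all $k_j\ne0$, and put $\ga^0=(2a_jk_j)_{j=1}^d$, $\ell=|\ga^0|$. By \eqref{irr}, the only vectors of length $\ell$ in $\Gamma$ are the $2^d$ vectors $\sigma\ga^0$.

Let $\sigma\ne I$. By a partition of unity, the corresponding term of \eqref{trace} is a locally finite sum of integrals $\int b(x)E(t,\sigma x+\ga,x)\,dx$ with $b\in C_0^\infty(\R^d)$. The function
$$
 D(x) = |\sigma x+\ga-x|^2 = \sum_{\sigma_{jj}=-1}(\ga_j-2x_j)^2+\sum_{\sigma_{jj}=1}\ga_j^2
$$
has exactly one critical value. This value is the squared length of a vector of $\Gamma$ with a zero coordinate, so it differs from $\ell^2$. Using $D$ as a local coordinate in \eqref{had}, we see that these integrals are smooth near $t=\ell$.

For $\sigma=I$, the terms with $|\ga|\ne\ell$ are smooth near $t=\ell$. The other $2^d$ terms are equal to each other because $q$ is even in each variable. Therefore, near $t=\ell$,
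$$
 W(t)-\sum_{j=0}^J E_j(t^2-\ell^2)\int_\T u_j(x+\ga^0,x)\,dx \in C^l.
$$
The distributions $E_j$ have singularities of strictly decreasing orders at zero. So the integrals in this sum are the same for $q$ and $\tilde q$. By \eqref{u12}, for $j=1$ and $j=2$ they equal
$$
 -|\T|\,c_q(0) \qquad\text{and}\qquad \frac{|\T|}{2}\sum_{m\in\Z^d,\ m\cdot k=0}c_q(m)^2.
$$

Now let $\de\in\Pi$ lie on no coordinate axis, and let $r\ge1$. If $m\in\Z^d$ is not a multiple of $\de$, the form $k\mapsto m\cdot k$ does not vanish identically on the lattice $\{k\in\Z^d: k\cdot\de=0\}$. Hence this lattice contains a vector $k$ with $m\cdot k\ne0$ for all such $m$ with $|m|\le r$. In particular, all $k_j\ne0$. For this $k$, the last sum differs from $\sum_{n\in\Z}c_q(n\de)^2$ by at most $\sum_{|m|>r}c_q(m)^2$, and likewise for $\tilde q$. Letting $r\to\infty$ and using $c_q(-m)=c_q(m)$, we get \eqref{inv}.
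\end{proof}

Define the corner region
$$
 \omega = \bigl\{x\in\overline\Omega:\ x_1<a_1/4,\ \ x_2<a_2/4,\ \ x_j<a_j/2 \ \text{ for } j\ge3\bigr\}.
$$
We study the following partial inverse problem.

\medskip

{\bf IP}. Let $q=q_0+p$, where $\supp p\subset\omega$. Given $q_0$ and all but finitely many eigenvalues of $L(q)$, find $p$.

\bigskip

{\bf \large 3. Reduction to a moment problem}

\bigskip

The letter $C$ stands for various positive constants. We make the following {\bf assumptions}:

\smallskip

(i) $q_0\in\mathcal E$ has a real-analytic extension, that is, $|c_{q_0}(m)|\le Ce^{-\mu|m|}$ on $\Z^d$ for some $\mu>0$.

(ii) $p\in\mathcal E$, and $\supp p$ is a compact subset of $\omega$.

(iii) $|c_p(m)|\le Ce^{-|m|^\alpha}$ on $\Z^d$ for some $\alpha\in(0,1)$.

\smallskip

Assumption (i) allows $q_0=0$. Assumption (iii) says that the extension of $p$ belongs to some Gevrey class, of arbitrarily high order.

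Let $\tilde p$ be another function satisfying (ii); we do not impose (iii) on it. Suppose that the spectra of $L(q_0+p)$ and $L(q_0+\tilde p)$ almost coincide. Put
$$
 P(y)=p(2a_1y_1,\dots,2a_dy_d) \quad\text{if all } |y_j|<1/2, \qquad P(y)=0 \quad\text{otherwise},
$$
and define $\tilde P$ in the same way. Then $P,\tilde P\in C_0^\infty(\R^d)$ and $c_p(\xi)=\int P(y)e^{-2\pi i\xi\cdot y}\,dy$. By (ii), there is $s\in(0,1/2)$ such that
\begin{equation} \label{suppP}
 |y_1|\le s/4,\quad |y_2|\le s/4,\quad |y_j|<1/4\ \ (j\ge3) \qquad\text{on } \supp P\cup\supp\tilde P.
\end{equation}

Denote by $B_s$ the space of functions
$$
 F(\xi)=\int f(y)e^{-2\pi i\xi\cdot y}\,dy, \qquad f\in C_0^\infty(\R^d), \quad \supp f\subset\{|y_1|\le s/2,\ |y_2|\le s/2\}.
$$
Every $F\in B_s$ is entire and decreases rapidly on $\R^d$. As a function of $z=\xi_1$ or of $z=\xi_2$, with the other variables real, it is $O(e^{\pi s|\im z|})$.

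Our auxiliary function and its Fourier transform are
\begin{equation} \label{defF}
 f=P*P-\tilde P*\tilde P, \qquad F=c_p^2-c_{\tilde p}^2.
\end{equation}
By \eqref{suppP}, the functions $c_p$, $c_{\tilde p}$ and $F$ belong to $B_s$. Consider the distributions $v_\de(y)=\sum_{n\ge1}e^{-2\pi in\de\cdot y}$, $\de\in\Pi$. For $\de$ off the axes, \eqref{inv} takes the form
\begin{equation} \label{moment}
 \langle v_\de,f\rangle=\sum_{n=1}^\infty F(n\de)
 =-2\sum_{n=1}^\infty c_{q_0}(n\de)\bigl(c_p(n\de)-c_{\tilde p}(n\de)\bigr)=O(e^{-\mu|\de|}).
\end{equation}
Thus the moments of $f$ with respect to the system $\{v_\de\}$ are exponentially small. We will show that this forces $f=0$.

\bigskip

{\bf \large 4. Completeness}

\bigskip

We use two classical facts \cite[Chapter III, Section G]{Koo88}. Let $h\not\equiv0$ be entire and $h(z)=O(e^{\pi s|\im z|})$. Then
\begin{equation} \label{logint}
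 \int_\R\frac{\log|h(t)|}{1+t^2}\,dt>-\infty,
\end{equation}
\begin{equation} \label{poisson}
 \log|h(t+iy)|\le\pi s|y|+\frac1\pi\int_\R\frac{\log|h(t+yv)|}{1+v^2}\,dv, \qquad t,y\in\R.
\end{equation}
The first lemma is a local, quantitative form of the fact that such a function cannot have real zeros of density greater than $s$.

\begin{lem} \label{lem:jensen}
Let $0<s<\rho<1$. There is $\ka\in(0,1/2)$ with the following property. Let $R\ge3$, $N\ge\ka^{-1}\log3$, $t_0\in\R$ and $\Lambda\subset\Z\cap[t_0-N,t_0+N]$. Let $h$ be entire, $h(z)=O(e^{\pi s|\im z|})$, and suppose that
\begin{gather}
 \log|h(t)|\le\ka N+\ka\,\frac{\min(|t-t_0|,R)}{\log R}, \qquad t\in\R, \label{h1}\\
 \#\{n\in\Lambda:|n-t_0|\le r\}\ge2\rho r-\ka N, \qquad 0<r\le N, \label{h2}\\
 |h(n)|\le e^{-5N}, \qquad n\in\Lambda. \label{h3}
\end{gather}
Then $|h(t_0)|\le e^{-\ka N}$.
\end{lem}

\begin{proof}
Choose $\ka \in (0,1/2)$ so that $\ka(8+\log(1/\ka))\le2(\rho-s)$. For $|y|\le N$ we have
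$$
 \frac1\pi\int_\R\frac{\min(|yv|,R)}{1+v^2}\,dv\le\frac{2N}\pi\int_0^\infty\frac{\min(v,R)}{1+v^2}\,dv
 \le\frac{2N}{\pi}\Bigl(\frac32+\log R\Bigr)\le2N\log R.
$$
So \eqref{poisson} and \eqref{h1} give
\begin{equation} \label{hdisc}
 \log|h(z)|\le\pi s|\im z|+4\ka N, \qquad |z-t_0|\le N.
\end{equation}

Let $n_1<\dots<n_M$ be the points of $\Lambda$, and let $Y$ be the Lagrange polynomial interpolating $h$ at these points. Since $\prod_{k\ne j}|n_j-n_k|\ge(j-1)!\,(M-j)!$, condition \eqref{h3} yields
$$
 |Y(z)|\le e^{-5N}\sum_{j=1}^M\frac{(2N)^{M-1}}{(j-1)!\,(M-j)!}
 =e^{-5N}\frac{(4N)^{M-1}}{(M-1)!}\le e^{-N}, \qquad |z-t_0|\le N.
$$
The function $g=h-Y$ vanishes on $\Lambda$ and satisfies \eqref{hdisc} with $\log 2$ added on the right. The mean of $\pi s|\im z|$ over the circle $|z-t_0|=N$ is $2sN$. If $g(t_0)\ne0$, then Jensen's formula and \eqref{h2} imply
\begin{align*}
 \log|g(t_0)|&\le\log2+2sN+4\ka N-\int_{\ka N}^N\frac{2\rho r-\ka N}{r}\,dr\\
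 &\le\log2-N\bigl(2(\rho-s)-6\ka-\ka\log(1/\ka)\bigr)\le\log2-2\ka N.
\end{align*}
In either case $|h(t_0)|\le2e^{-2\ka N}+e^{-N}\le3e^{-2\ka N}\le e^{-\ka N}$.
\end{proof}

For an odd integer $m$, put $\psi(m)=\prod_{\pp\mid m}(1-1/\pp)$, where $\pp$ runs over primes.

\begin{lem} \label{lem:sieve}
Let $R\ge1$, $\vartheta>0$, and let $I\subset[-2R,2R]$ be an interval.

{\rm(a)} If $m$ is odd and $|m|\le2R$, then $I$ contains $\psi(m)|I|/2+O(R^\vartheta)$ even integers coprime to $m$. The same formula holds for the odd integers coprime to $m$.

{\rm(b)} If $0<\theta<1$, then $I$ contains at least $(1/2-\theta^2)|I|-O(R^\vartheta)$ odd integers $m$ with $\psi(m)\ge\theta$.

The implied constants depend only on $\vartheta$.
\end{lem}

\begin{proof}
For odd $\nu \ge 1$, the interval $I$ contains $|I|/(2\nu)+O(1)$ multiples of $\nu$ of each parity. Since $m$ has $O(R^\vartheta)$ divisors, (a) follows by inclusion and exclusion.

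For (b), write $\psi(m)^{-2}=\sum_{\nu\mid m}\phi(\nu)$. Here $\phi$ is the multiplicative function supported on odd squarefree numbers with $\phi(\pp)=(2\pp-1)/(\pp-1)^2$. We have
$$
 \sum_\nu\frac{\phi(\nu)}\nu=\prod_{\pp\ge3}\Bigl(1+\frac{\phi(\pp)}{\pp}\Bigr)
 \le\frac{17}{12}\cdot\frac{89}{80}\exp\Bigl(\sum_{k\ge3}\frac1{2k^2}\Bigr)<1.58\,e^{0.2}<2.
$$
Also $\sum_{\nu\le2R}\phi(\nu)\le(2R)^\vartheta\prod_{\pp\ge3}(1+\phi(\pp)\pp^{-\vartheta})=O(R^\vartheta)$. Hence the sum of $\psi(m)^{-2}$ over odd $m\in I$ is at most $|I|+O(R^\vartheta)$. So at most $\theta^2|I|+O(R^\vartheta)$ of these $m$ satisfy $\psi(m)<\theta$.
\end{proof}

Put $\Xi=\R^2\times\Z^{d-2}$. The next lemma is the central one. It says that a function from $B_s$ cannot have a distant peak and be very small at all the primitive vectors around it.

\begin{lem} \label{lem:peak}
Let $0<s<1/2$ and $0<\beta<1$. There are $\ka>0$ and $R_0$ with the following property. Let $F\in B_s$, $\eta\in\Xi$, $R:=|\eta|\ge R_0$, $F(\eta)\ne0$, and
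\begin{equation} \label{peak}
 |F(\xi)|\le|F(\eta)|\exp\Bigl(\ka\,\frac{\min(|\xi-\eta|,R)}{\log R}\Bigr), \qquad \xi\in\Xi.
\end{equation}
Then there is $\de\in\Pi$ such that $|\de-\eta|\le R/4$ and $|F(\de)|>|F(\eta)|e^{-R^\beta}$.
\end{lem}

\begin{proof}
Fix $\rho\in(s,1/2)$ and take $\ka$ from Lemma~\ref{lem:jensen}. Put
$$
 \theta_1=\rho, \qquad \theta_{k+1}=2\theta_k^2, \qquad b_k=4^{-k}\beta, \qquad
 A_k=\{m \text{ odd}:\psi(m)\ge\theta_k\}.
$$
Since $2\theta_1<1$, we have $\theta_k\to0$. Fix $K$ with $1/2-\theta_K^2\ge\rho$. Below, $R$ is assumed large in terms of $s$ and $\beta$ only.

Normalize $|F(\eta)|=1$, freeze the variables $\xi_j=\eta_j$ for $j\ge3$, and write $F=F(\xi_1,\xi_2)$. An integer vector whose first two coordinates are coprime is primitive. So, if the assertion is false, then
\begin{equation} \label{small0}
 |F(m,n)|\le e^{-R^\beta} \quad\text{whenever } \gcd(m,n)=1,\ \ |m-\eta_1|\le R^\beta,\ \ |n-\eta_2|\le R^\beta.
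\end{equation}
We spread this smallness along rows and columns. We claim that for $k=1,\dots,K$,
\begin{equation} \label{smallk}
 |F(\xi_1,\xi_2)|\le e^{-R^{b_k}} \quad\text{whenever } \max_{j=1,2}|\xi_j-\eta_j|\le R^{b_k}
 \text{ and } \xi_1\in A_k \text{ or } \xi_2\in A_k.
\end{equation}

We argue by induction on $k$. The two variables play the same role, so let $\xi_1=m\in A_k$. We apply Lemma~\ref{lem:jensen} with
$$
 h(z)=F(m,z), \qquad t_0=\xi_2, \qquad N=R^{2b_k}.
$$
Let $\Lambda$ consist of those integers $n\in[t_0-N,t_0+N]$ that are coprime to $m$ or, if $k\ge2$, belong to $A_{k-1}$.

Condition \eqref{h1} follows from \eqref{peak}, because the point $(m,t_0)$ is within distance $2R^{b_k}\le N$ of $(\eta_1,\eta_2)$. For $n\in\Lambda$ we have $|n-\eta_2|\le2N\le R^{4b_k}$. Hence \eqref{small0} and the induction hypothesis give $|h(n)|\le e^{-R^{4b_k}}\le e^{-5N}$, which is \eqref{h3}.

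To check \eqref{h2}, use Lemma~\ref{lem:sieve} with $\vartheta=b_k$ and $I=[t_0-r,t_0+r]$. If $k=1$, then
$$
 \#(\Lambda\cap I)\ge2r\psi(m)-O(R^{b_k})\ge2\rho r-\ka N.
$$
If $k\ge2$, we count the even integers coprime to $m$ and the elements of $A_{k-1}$, which are odd. Since $\psi(m)\ge2\theta_{k-1}^2$, we get
$$
 \#(\Lambda\cap I)\ge2r\Bigl(\frac{\psi(m)}2+\frac12-\theta_{k-1}^2\Bigr)-O(R^{b_k})\ge r-O(R^{b_k})\ge2\rho r-\ka N.
$$
Lemma~\ref{lem:jensen} now gives $|F(m,\xi_2)|\le e^{-\ka N}\le e^{-R^{b_k}}$, and \eqref{smallk} is proved.

Finally, apply Lemma~\ref{lem:jensen} with
$$
 h(z)=F(z,\eta_2), \qquad t_0=\eta_1, \qquad N=R^{b_K/2}, \qquad \Lambda=A_K\cap[t_0-N,t_0+N].
$$
Conditions \eqref{h1} and \eqref{h3} follow from \eqref{peak} and \eqref{smallk}. Condition \eqref{h2} follows from Lemma~\ref{lem:sieve}(b) with $\vartheta=b_K/4$ and the choice of $K$. We obtain $1=|F(\eta)|\le e^{-\ka N}$, a contradiction.
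\end{proof}

Peaks are produced by maximizing with a weight, in the spirit of P\'olya peaks in function theory. Let $w$ be concave and nondecreasing on $[0,\infty)$ with $w(0)=0$. Suppose that $|F(\xi)|e^{w(|\xi|)}$ attains a positive maximum over $\Xi$ at $\eta$, and let $R=|\eta|>1$. For $|\xi|\le R$, concavity gives
$$
 w(R)-w(|\xi|)\le\frac{w(R)}R(R-|\xi|)\le\frac{w(R)}R\min(|\xi-\eta|,R).
$$
For $|\xi|>R$ we have $|F(\xi)|\le|F(\eta)|$. Therefore \eqref{peak} holds as soon as
\begin{equation} \label{wcond}
 \frac{w(R)\log R}{R}\le\ka.
\end{equation}

\begin{lem} \label{lem:reg}
Let $0<s<1/2$, $0<\beta<\alpha<1$, $F\in B_s$, and $|F(\de)|\le Ce^{-|\de|^\alpha}$ for $\de\in\Pi$. Then $F(\xi)=O(e^{-|\xi|^\beta})$ on $\Xi$.
\end{lem}

\begin{proof}
For $T>0$ put $w_T(r)=\min(r,T)^\beta$. Let $M_T$ be the maximum of $|F(\xi)|e^{w_T(|\xi|)}$ over $\Xi$, attained at a point $\eta$ with $R=|\eta|$. It suffices to show that the nondecreasing function $M_T$ is bounded.

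Suppose that $M_T\to\infty$. Since $M_T\le|F(\eta)|e^{R^\beta}$ and $F$ is bounded, we get $R\to\infty$, and $|F(\eta)|\ge e^{-R^\beta}$ for large $T$. Condition \eqref{wcond} holds for large $T$, because $w_T(R)\le R^\beta$. By Lemma~\ref{lem:peak}, there is $\de\in\Pi$ with $|\de|\ge3R/4$ and $|F(\de)|>e^{-2R^\beta}$. For large $R$ this contradicts the hypothesis, since $\beta<\alpha$.
\end{proof}

\begin{lem} \label{lem:compl}
Let $0<s<1/2$, $F\in B_s$, and $F(\xi)=O(e^{-|\xi|^\alpha})$ on $\Xi$ for some $\alpha\in(0,1)$. Suppose that, for some $C,\mu>0$ and all but finitely many $\de\in\Pi$,
\begin{equation} \label{ineq}
 |F(\de)|\le C\sum_{n=2}^\infty|F(n\de)|+Ce^{-\mu|\de|}.
\end{equation}
Then $F=0$ on $\Xi$.
\end{lem}

\begin{proof}
Suppose that $F(\xi^*)\ne0$ for some $\xi^*\in\Xi$. Then the entire function $h(z)=F(z,\xi_2^*,\dots,\xi_d^*)$ is not identically zero. Fix $\beta\in(0,\alpha)$. For each $\tau\ge1$ choose a point $\eta=\eta(\tau)$ maximizing $|F(\xi)|e^{\tau|\xi|^\beta}$ over $\Xi$, and put $R=R(\tau)=|\eta|$. Thus
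\begin{equation} \label{max}
 |F(\xi)|\le|F(\eta)|\exp\bigl(\tau(R^\beta-|\xi|^\beta)\bigr), \qquad \xi\in\Xi.
\end{equation}
Since $F$ is bounded and is nonzero at arbitrarily distant points of $\Xi$, it follows that $R\to\infty$ as $\tau\to\infty$.

We first show that
\begin{equation} \label{liminf}
 \liminf_{\tau\to\infty}\ \tau R^{\beta-1}\log R=0.
\end{equation}
Otherwise $\tau\ge\varepsilon R^{1-\beta}/\log R$ for some $\varepsilon>0$ and all large $\tau$. Given a large $r$, take $\tau=\varepsilon r^{1-\beta}/\log r$. The function $r^{1-\beta}/\log r$ increases for large $r$, so $R(\tau)\le r$. Then \eqref{max} gives
$$
 |F(\xi)|\le C\exp\Bigl(-\varepsilon(2^\beta-1)\frac r{\log r}\Bigr), \qquad \xi\in\Xi,\quad |\xi|=2r.
$$
This makes the integral in \eqref{logint} diverge to $-\infty$, which is impossible. So \eqref{liminf} holds.

Let $\tau\to\infty$ along a sequence on which $\tau R^{\beta-1}\log R\to0$. Then \eqref{wcond} eventually holds for $w(r)=\tau r^\beta$. Lemma~\ref{lem:peak} provides $\de\in\Pi$ with
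\begin{equation} \label{lower}
 |\de|\ge3R/4, \qquad |F(\de)|>|F(\eta)|e^{-R^\beta}.
\end{equation}
Put $\varepsilon_\beta=(3/4)^\beta-2^{-\beta}>0$. For $n\ge2$ we have $(3n/4)^\beta-1\ge\varepsilon_\beta n^\beta$. Hence, by \eqref{max},
$$
 \sum_{n=2}^\infty|F(n\de)|\le|F(\eta)|\sum_{n=2}^\infty\exp\bigl(-\varepsilon_\beta\tau R^\beta n^\beta\bigr)
 =o\bigl(|F(\eta)|e^{-R^\beta}\bigr).
$$
Taking $\xi=\xi^*$ in \eqref{max}, we also get $|F(\eta)|\ge|F(\xi^*)|e^{-\tau R^\beta}=e^{-o(R)}$. Therefore $e^{-\mu|\de|}=o(|F(\eta)|e^{-R^\beta})$. These two estimates show that \eqref{ineq} contradicts \eqref{lower}.
\end{proof}

\bigskip

{\bf \large 5. Uniqueness for the IP}

\bigskip

We return to the functions $q_0$, $p$, $\tilde p$ of Section~3, and put $q=q_0+p$, $\tilde q=q_0+\tilde p$.

First we show that $\tilde p$ inherits Gevrey regularity from $p$. By (i) and (iii), $|c_q(m)|\le Ce^{-|m|^\alpha}$. So \eqref{inv} gives, for $\de\in\Pi$ off the axes,
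$$
 c_{\tilde q}(\de)^2\le\sum_{n=1}^\infty c_q(n\de)^2\le Ce^{-2|\de|^\alpha}.
$$
Only $2d$ primitive vectors lie on the axes. Hence both $c_p$ and $c_{\tilde p}$ are $O(e^{-|\de|^\alpha})$ on $\Pi$. By Lemma~\ref{lem:reg},
\begin{equation} \label{decay}
 |c_p(\xi)|+|c_{\tilde p}(\xi)|\le Ce^{-|\xi|^{\alpha/2}}, \qquad \xi\in\Xi.
\end{equation}

By \eqref{moment} and \eqref{decay}, the function $F$ from \eqref{defF} satisfies the hypotheses of Lemma~\ref{lem:compl}. So $F=0$ on $\Xi$, and in particular on $\Z^d$. By \eqref{suppP}, the function $f$ is supported in the open cube $(-1/2,1/2)^d$, and the numbers $F(m)$, $m\in\Z^d$, are its Fourier coefficients. Thus $f=0$, and
$$
 (c_p-c_{\tilde p})(c_p+c_{\tilde p})\equiv0 \quad\text{on } \R^d.
$$
Both factors are entire, so one of them vanishes identically. (This last step is the usual argument for recovering a real band-limited function from unsigned samples; see, e.g., \cite{Tha11}.) We conclude that $\tilde p=p$ or $\tilde p=-p$.

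Suppose that $\tilde p=-p$. Lemma~\ref{lem:inv} gives $c_p(0)=c_{\tilde p}(0)$, so $p$ has zero mean. Moreover, \eqref{moment} becomes
\begin{equation} \label{cross}
 \sum_{n=1}^\infty c_{q_0}(n\de)\,c_p(n\de)=0
\end{equation}
for all $\de\in\Pi$ off the axes. Consider the following condition on the known part: there is $C$ such that, for all but finitely many $\de\in\Pi$,
\begin{equation} \label{dom}
 c_{q_0}(\de)\ne0 \qquad\text{and}\qquad |c_{q_0}(n\de)|\le C|c_{q_0}(\de)|, \quad n\ge2.
\end{equation}
If \eqref{dom} holds, then \eqref{cross} shows that $c_p$ satisfies \eqref{ineq}. By \eqref{decay} and Lemma~\ref{lem:compl}, $c_p=0$ on $\Z^d$, so $p=\tilde p=0$. This completes the proof of our main result.

\begin{thm} \label{thm:main}
Let $d\ge2$, and let the box $\Omega$ satisfy \eqref{irr}. Let $q_0$ satisfy {\rm(i)}, let $p$ satisfy {\rm(ii)} and {\rm(iii)}, and let $\tilde p$ be any function satisfying {\rm(ii)}. If the spectra of $L(q_0+p)$ and $L(q_0+\tilde p)$ coincide up to finitely many eigenvalues, then
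$$
 \tilde p=p \qquad\text{or}\qquad \tilde p=-p.
$$
Moreover, $\tilde p=p$ in each of the following cases:

{\rm(a)} $\int_\Omega p\,dx\ne0$;

{\rm(b)} $q_0$ satisfies \eqref{dom}.
\end{thm}

In particular, every $p\ge0$ satisfying (ii) and (iii) is uniquely determined by one spectrum, for every $q_0$ satisfying (i).

\begin{remark}
For $0<r<1$, the function
$$
 g_r(x)=\prod_{j=1}^d\frac{1-r^2}{1-2r\cos(\pi x_j/a_j)+r^2}
$$
has coefficients $c_{g_r}(m)=r^{|m_1|+\dots+|m_d|}$. So any cosine polynomial plus a nonzero multiple of $g_r$ satisfies (i) and \eqref{dom}. Thus the known parts $q_0$ for which the IP has a unique solution for {\it every} Gevrey $p$ are dense in $\mathcal E$ in the $C^\infty$ topology.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} remains true if the Dirichlet condition is replaced by the Neumann condition on some or all pairs of opposite faces. The factor $\det\sigma$ in \eqref{trace} is then replaced by the product of $\sigma_{jj}$ over the Dirichlet directions. The term $\sigma=I$, which is the only one singular at $t=\ell$, does not change.
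\end{remark}

\begin{remark}
Restrictions on $\Omega$ and $\omega$ are necessary. Take $q_0=0$ and $p\ge0$. If $a_1=a_2$, then interchanging $x_1$ and $x_2$ preserves both the spectrum and $\omega$, so \eqref{irr} cannot simply be dropped. If $\omega$ extends beyond a midplane $x_j=a_j/2$, then a non-symmetric bump near this plane and its mirror image have the same spectrum. Hence the constant $1/2$ in the directions $j\ge3$ is optimal, and the constant $1/4$ in the first two directions cannot be replaced by a number greater than $1/2$.
\end{remark}

\begin{remark}
We do not know whether $1/4$ can be replaced by $1/2$, whether $q_0$ and $p$ may be merely smooth, or whether the alternative $\tilde p=-p\ne0$ ever occurs. The proof gives neither a reconstruction algorithm nor a stability estimate.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Borg} Borg, G. Eine Umkehrung der Sturm--Liouvilleschen Eigenwertaufgabe, Acta Math. 78 (1946), 1--96.

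\bibitem{HL78} Hochstadt, H.; Lieberman, B. An inverse Sturm--Liouville problem with mixed given data, SIAM J. Appl. Math. 34 (1978), 676--680.

\bibitem{GS00} Gesztesy, F.; Simon, B. Inverse spectral analysis with partial information on the potential, II. The case of discrete spectrum, Trans. Amer. Math. Soc. 352 (2000), 2765--2787.

\bibitem{Hor05} Horv\'ath, M. Inverse spectral problems and closed exponential systems, Ann. of Math. 162 (2005), 885--918.

\bibitem{Bon23} Bondarenko, N.P. Partial inverse Sturm--Liouville problems, Mathematics 11 (2023), 2408.

\bibitem{Bon18} Bondarenko, N.P. A partial inverse problem for the Sturm--Liouville operator on a star-shaped graph, Anal. Math. Phys. 8 (2018), 155--168.

\bibitem{DLL26} Duan, Y.; Li, Y.; Liu, Z. The mixed spectral problem for radial Schr\"odinger operators and Paley--Wiener spaces, arXiv:2608.12733.

\bibitem{XYBX26} Xu, X.-J.; Yang, C.-F.; Bondarenko, N.; Xia, R. Half-inverse problems for perturbed Bessel operators with a known left-hand potential, arXiv:2611.13478.

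\bibitem{Pol26} Polyakov, D.M. Uniqueness and two-sided local stability for partial inverse spectral problems of perturbed linear operators, arXiv:2612.17094.

\bibitem{NSU88} Nachman, A.; Sylvester, J.; Uhlmann, G. An $n$-dimensional Borg--Levinson theorem, Comm. Math. Phys. 115 (1988), 595--605.

\bibitem{Nov88} Novikov, R.G. Multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$, Funct. Anal. Appl. 22 (1988), 263--272.

\bibitem{Iso91} Isozaki, H. Some remarks on the multi-dimensional Borg--Levinson theorem, J. Math. Kyoto Univ. 31 (1991), 743--753.

\bibitem{Bar90} Barcilon, V. A two-dimensional inverse eigenvalue problem, Inverse Problems 6 (1990), 11--20.

\bibitem{KM94} Knobel, R.; McLaughlin, J.R. A reconstruction method for a two-dimensional inverse eigenvalue problem, Z. Angew. Math. Phys. 45 (1994), 794--826.

\bibitem{SDP00} Sadovnichii, V.A.; Dubrovskii, V.V.; Puzankova, E.A. The inverse problem of spectral analysis for a power of the Laplace operator in the rectangle, Differ. Equ. 36 (2000), 1859--1862.

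\bibitem{GK80} Guillemin, V.; Kazhdan, D. Some inverse spectral results for negatively curved 2-manifolds, Topology 19 (1980), 301--312.

\bibitem{ERT84} Eskin, G.; Ralston, J.; Trubowitz, E. On isospectral periodic potentials in $\R^n$, I and II, Comm. Pure Appl. Math. 37 (1984), 647--676, 715--753.

\bibitem{ER07} Eskin, G.; Ralston, J. Inverse spectral problems in rectangular domains, Comm. Partial Differential Equations 32 (2007), 971--1000.

\bibitem{GK91} Gordon, C.S.; Kappeler, T. On isospectral potentials on tori, Duke Math. J. 63 (1991), 217--233.

\bibitem{Wat12} Waters, A. Spectral rigidity for periodic Schr\"odinger operators in dimension 2, arXiv:1203.2901.

\bibitem{HS71} Herzog, F.; Stewart, B.M. Patterns of visible and nonvisible lattice points, Amer. Math. Monthly 78 (1971), 487--496.

\bibitem{Hor85} H\"ormander, L. The Analysis of Linear Partial Differential Operators III, Springer, Berlin, 1985.

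\bibitem{Koo88} Koosis, P. The Logarithmic Integral I, Cambridge University Press, Cambridge, 1988.

\bibitem{Tha11} Thakur, G. Reconstruction of bandlimited functions from unsigned samples, J. Fourier Anal. Appl. 17 (2011), 720--732.

\end{thebibliography}

\end{document}
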